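\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}

\title{Average-case hardness of the shortest vector \\
problem for even unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding a shortest vector in an even unimodular lattice, chosen at random
with the weights of the mass formula, is shown to be at least as hard as
learning with errors. So is detecting a planted vector of norm
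$m^{\varepsilon}$ in rank $m$. The same method reduces the search for
approximately shortest vectors in an arbitrary unimodular lattice to the
search in a random one.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Since the work of Ajtai~\cite{Ajtai}, it has been a basic problem to decide
which natural distributions on lattices give hard instances of the shortest
vector problem. For integral lattices, the classical distribution is the one
which the mass formula defines on a genus.

All lattices in this paper are positive definite. The {\em norm} of a vector
$x$ is $x\cdot x$, the {\em minimum} $\min(L)$ of a lattice $L$ is the least
norm of a nonzero vector, and $\det L$ is the determinant of a Gram matrix.
A lattice is {\em even} if all norms are even integers, and {\em unimodular}
if it equals its dual $L^*$. Even unimodular lattices of rank $m$ exist
exactly when $8$ divides $m$, and they form one genus \cite{SPLAG}. The
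{\em mass distribution} on a genus gives the class of $L$ a probability
proportional to $1/\#\Aut(L)$. We denote by $\cG_m$ the mass distribution on
the even unimodular lattices of rank $m$. An algorithm receives a lattice as
the Gram matrix of a random basis (Subsection~\ref{subsec:pre}).

The problem of {\em learning with errors}, LWE$_{k,q}$, is the following.
A uniformly random $2k\times k$ matrix $A$ over $\FF_q$ and a vector
$b\in\FF_q^{2k}$ are given. One must decide whether $b$ is uniformly random,
or $b=As+e$, where $s$ is uniformly random and the entries of $e\in\ZZ^{2k}$
are independent centred normal variables of variance $k^2/2\pi$, rounded to
integers. Let $q=q(k)>k$ be a prime bounded by a polynomial in $k$.
Regev~\cite{Regev} proved that a polynomial-time algorithm for LWE$_{k,q}$
gives polynomial-time quantum algorithms which approximate the minimum, and
the shortest set of independent vectors, of {\em every} lattice within
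polynomial factors. See \cite{BLPRS} for a classical reduction.

Worst-case to average-case reductions are known for random $q$-ary lattices
\cite{Ajtai,Regev}, for random sublattices of $\ZZ^n$ with other large
quotients \cite{GINX}, and for module lattices of fixed rank \cite{BPTW}.
Random $q$-ary lattices are concentrated on two genera when $q$ is an odd
prime \cite{BDG}, but these genera have very large determinant. None of
these results applies to $\cG_m$. Unimodular lattices and their genera
entered cryptography through the lattice isomorphism problem
\cite{BGPS,DvW}, and algorithms which exploit unimodularity are given in
\cite{BF,BGPS}. The geometry of a random lattice in a genus was studied by
Conway and Thompson (see \cite{MH}) and by van Woerden~\cite{vW}. To our
recollection, van Woerden asked in lectures on \cite{vW} for a worst-case to
average-case reduction for the mass distribution. We know of no earlier
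hardness result for $\cG_m$. Our main result bases its hardness on that of
arbitrary lattices.

\begin{theorem}\label{thm:main}
Let $a$ and $\varepsilon$ be positive constants. Suppose that a probabilistic
polynomial-time algorithm does one of the following for all large $m$
divisible by $8$.
\begin{itemize}
\item[\rm (1)] It finds a shortest nonzero vector of a lattice drawn from
$\cG_m$, with probability at least $m^{-a}$.
\item[\rm (2)] For some even $N=N(m)$ with $m^{\varepsilon}\le N\le m/18$, it
distinguishes $\cG_m$ from $\cG_m$ conditioned on $\min(L)=N$, with advantage
at least $m^{-a}$.
\end{itemize}
Then LWE$_{k,q}$ can be solved in probabilistic polynomial time, with error
probability $2^{-\Omega(k)}$, for some polynomially bounded sequence of
primes $q=q(k)>k$.
\end{theorem}

A lattice drawn from $\cG_m$ almost always has minimum greater than $m/18$.
Thus (2) concerns a gap of order $m^{1-\varepsilon}$ between the minima. The
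exponent is best possible, because $2\le\min(L)\le m$ for every even
unimodular lattice of rank $m$.

The proof glues a lattice of small rank to a random complement, and shows
that the class of the result reveals almost nothing about its vectors of
large norm. In Section~\ref{sec:other}, we extend the planted vector result
to other genera. In Section~\ref{sec:approx}, we treat approximately shortest
vectors, starting from arbitrary unimodular lattices. The reductions are
collected in Table~\ref{Tab:R}.

\begin{table}[th]
\caption{Reductions to random lattices of rank $m$}
\label{Tab:R}
\begin{center}
{\small
\begin{tabular}{l|l}
\noalign{\hrule height0.8pt}
Problem for $\cG_m$ & Problem which reduces to it\\
\hline
find a shortest vector & LWE\\
detect a vector of norm about $m^{\varepsilon}$ & LWE\\
find $m$ independent vectors & norm $\le m^4B$, in any unimodular\\
\quad of norm $\le B$ & \quad lattice of rank $m/8$\\
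find one nonzero vector & norm $\le m^4B^9$, in any unimodular\\
\quad of norm $\le B$ & \quad lattice of rank $m/8$\\
\noalign{\hrule height0.8pt}
\end{tabular}
}
\end{center}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction method}\label{sec:main}

This section contains the proof of Theorem~\ref{thm:main}. Throughout, $m$ is
a large multiple of $8$ and $\eta=2^{-m/4}$. A quantity is {\em negligible}
if it is $O(2^{-cm})$ for an absolute constant $c>0$. The distance between
two distributions is the total variation distance.

%%%%%
\subsection{Preliminaries}\label{subsec:pre}

We first define a random basis, following \cite{DvW,HR}. Let $L$ be an even
lattice of rank at most $m$ with $\det L\le2^{m/2}$. Draw $m^3$ independent
vectors of $L$, with probabilities proportional to
$\rho(x)=\exp(-\pi\,x\cdot x/4^m)$. Then apply the LLL algorithm for
generating sets to their Gram matrix to obtain a basis.

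This can be done in polynomial time, with negligible error. Indeed,
$\min(L^*)\ge 1/\det L$, so the transference theorem \cite{Ban} shows that an
LLL-reduced basis of $L$ consists of vectors of length at most $m2^{3m/4}$.
Hence the Gaussian sampler of \cite{GPV} applies. Moreover, the vectors
generate $L$ except with negligible probability. To see this, let $M$ be a
proper sublattice and let $y\notin M$ belong to the reduced basis. Then
$\rho(M+y)\ge\rho(y)\rho(M)\ge\rho(M)/2$, so each draw leaves $M$ with
probability at least $1/3$. Except with negligible probability, all draws
have length at most $2^m\sqrt m$ \cite{Ban}, and then the sublattice
generated so far can grow only $O(m^2)$ times.

The construction commutes with isometries. Thus, for an algorithm which is
given the Gram matrix of a random basis of $L$, the probability of accepting
depends only on the class of $L$. The probability of returning a given vector
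$x$ depends only on the class of $(L,x)$.

Let $T$ be an even lattice of rank $d$. An isometric embedding
$\varphi:T\to L$ is {\em primitive} if $L/\varphi(T)$ is torsion-free. Let
$r(T,L)$ be the number of embeddings and $r^*(T,L)$ the number of primitive
ones. We put $R(T)=\EE\,r^*(T,L)$, where $L$ is drawn from $\cG_m$, and
\[
\omega(T)=2^d(\det T)^{(m-d-1)/2}
\prod_{i=0}^{d-1}\frac{\pi^{(m-i)/2}}{\Gamma((m-i)/2)} .
\]
For $T=0$, both $R(T)$ and $\omega(T)$ are $1$. For $d\le m-2$, Siegel's
theorem for primitive representations \cite{Siegel} (see also
\cite[Chapter~6]{Kitaoka}) states that
\begin{equation}\label{eq:siegel}
R(T)=\omega(T)\prod_p\alpha_p(T).
\end{equation}
Here $\alpha_p(T)$ is the limit, as $l\to\infty$, of
$p^{-l(md-d(d+1)/2)}$ times the number of tuples
$(x_1,\ldots,x_d)\in(L/p^lL)^d$ which are independent modulo $p$, and for
which $x_i\cdot x_i/2$ and $x_i\cdot x_j$ $(i<j)$ agree modulo $p^l$ with the
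values on a fixed basis of $T$.

\begin{lemma}\label{lem:mean}
Let $T$ be an even lattice of rank $d\le m/4$. Then both $R(T)$ and
$\EE\,r(T,L)$ are $(1+O(\eta))\,\omega(T)$, uniformly in $T$.
\end{lemma}
\begin{proof}
The equations defining $\alpha_p(T)$ are smooth at independent tuples, so by
Hensel's lemma we may take $l=1$. Suppose that $x_1,\ldots,x_i$ have been
chosen. The vectors having the prescribed inner products with them form a
coset of a subspace of dimension $m-i$, whose radical has dimension at most
$i$. The nontrivial Gauss sums of $x\cdot x/2$ on this coset therefore have
absolute value at most $p^{m/2}$. Hence the number of vectors in the coset
with a given value of $x\cdot x/2$ is
\begin{equation}\label{eq:gauss}
p^{m-i-1}+\theta p^{m/2},\qquad |\theta|\le1 .
\end{equation}
At most $p^i$ of them depend on $x_1,\ldots,x_i$. Multiplying over $i<d$
gives $\alpha_p(T)=1+O(p^{d-m/2})=1+O(p^{-m/4})$, and the first assertion
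follows from (\ref{eq:siegel}).

Every embedding of $T$ extends uniquely to a primitive embedding of an even
overlattice $T'$. If $T'$ has index $f$ over $T$, then
$\omega(T')=f^{-(m-d-1)}\omega(T)$. The numbers of all overlattices of index
$f$ have the Dirichlet series $\zeta(s)\zeta(s-1)\cdots\zeta(s-d+1)$. Its
value at $s=m-d-1$ is $1+O(\eta)$, which gives the second assertion.
\end{proof}

For $T$ of rank at most $m/4$, we define a distribution $\cP_T$ on the
isomorphism classes of pairs $(L,\varphi)$, where $L$ is even unimodular of
rank $m$ and $\varphi:T\to L$ is primitive. The mean of a function $F$ of the
class is
\[
\frac1{R(T)}\,\EE\sum_{\varphi}F(L,\varphi),
\]
where $L$ is drawn from $\cG_m$. Equivalently, the probability of a class is
proportional to $1/\#\Aut(L,\varphi)$. Note that $\cP_0=\cG_m$. If $T$ is a
primitive sublattice of $S$, we write $\cP_S|_T$ for the distribution of
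$(L,\varphi|_T)$ when $(L,\varphi)$ is drawn from $\cP_S$.

%%%%%
\subsection{Counting embeddings}

Let $T$ be a sublattice of rank $j$ of an even lattice $T'$ of rank $j+1$.
Put $h=\det T'/\det T$ and $\nu=(m-j-2)/2$. By the definition of $\omega$,
\begin{equation}\label{eq:mu}
\mu:=\frac{\omega(T')}{\omega(T)}
=\frac{2\pi(\pi h)^{\nu}}{\Gamma(\nu+1)\sqrt{\det T}} .
\end{equation}
We use the inequalities $(\nu/e)^{\nu}\le\Gamma(\nu+1)\le\nu^{\nu}$, valid
for $\nu\ge1$.

\begin{lemma}\label{lem:var}
Suppose that $T$ is primitive in $T'$ and $j+2\le m/4$. For $(L,\varphi)$
drawn from $\cP_T$, let $X$ be the number of primitive embeddings of $T'$
which extend $\varphi$. Then
\[
\EE X=(1+O(\eta))\mu,\qquad \frac{\Var X}{(\EE X)^2}=O(\mu^{-1}+\eta).
\]
\end{lemma}
\begin{proof}
The first assertion holds by Lemma~\ref{lem:mean}, since
$\EE X=R(T')/R(T)$. Write $T'=T\oplus\ZZ w$ as a group. Then $X^2$ counts
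pairs $(x,y)$ of possible images of $w$. For each $x$, at most two vectors
$y$ lie in the rational span of $\varphi(T)$ and $x$.

Every other pair gives an embedding of an even lattice $T_t$ of rank $j+2$,
which is determined by the integer $t=x\cdot y$. The components of $x$ and
$y$ orthogonal to $\varphi(T)$ have norm $h$ and inner product $h\tau$, where
$\tau=(t-w\cdot w+h)/h$. Hence $|\tau|<1$ and
$\det T_t=h(1-\tau^2)\det T'$. By (\ref{eq:mu}), the ratio
$\omega(T_t)/\omega(T')$ equals
\[
g(t)=\frac{2\pi\,(\pi h(1-\tau^2))^{\nu-1/2}}
{\Gamma(\nu+\frac12)\sqrt{h\det T}} .
\]
Regard $g$ as a function of a real variable $t$, which is zero for
$|\tau|\ge1$. By Lemma~\ref{lem:mean},
\[
\EE X^2\le 2\,\EE X+(1+O(\eta))\,\mu\sum_{t\in\ZZ}g(t).
\]
The beta integral gives $\int g(t)\,dt=\mu$. For a nonzero integer $l$,
Poisson's integral for the Bessel function $J_\nu$ gives
\[
\Bigl|\int g(t)e^{2\pi ilt}\,dt\Bigr|
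=\frac{2\pi\,|J_\nu(2\pi h|l|)|}{|l|^{\nu}\sqrt{\det T}}
\le\frac{2\pi}{|l|^{\nu}} .
\]
By Poisson summation, $\sum_t g(t)\le\mu+4\pi\zeta(\nu)\le\mu+21$. This
proves the second assertion.
\end{proof}

A fixed even unimodular lattice of large rank represents all even lattices
of small rank and sufficiently large minimum \cite{HKK}. We need a
statistical form of this, with a threshold which is polynomial in $m$.

\begin{proposition}\label{prop:hide}
Let $S$ be an even lattice of rank at most $m/8$, and let $T\ne S$ be a
primitive sublattice, possibly zero. Suppose that the projection of $S$
orthogonal to $T$ has minimum at least $m^3(\det S)^{2/m}$. Then the distance
between $\cP_S|_T$ and $\cP_T$ is negligible.
\end{proposition}
\begin{proof}
We use a reduction step from \cite{LLS}. Let $P$ be a lattice of rank $r$,
and let $w$ be a shortest vector of $P^*$. Minkowski's theorem, applied to
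$P$ and $P^*$, gives $\min(P)\min(P^*)\le r^2$. Hence
\[
\frac{\det P}{\det(P\cap w^{\perp})}=\frac1{w\cdot w}\ge\frac{\min(P)}{r^2}.
\]
We apply this repeatedly to the projection of $S$ and take inverse images.
Put $\delta=(\det S)^{2/m}\ge1$. We obtain a chain of primitive sublattices
$T=T_0\subset T_1\subset\cdots\subset T_r=S$, with ranks increasing by one,
such that $\det T_{i+1}/\det T_i\ge m\delta$ for all $i$.

In particular, $\sqrt{\det T_i}\le\sqrt{\det S}=\delta^{m/4}$. At each step
we have $m/4\le\nu\le m/2$, so (\ref{eq:mu}) gives
\[
\mu\ge(2\pi\delta)^{m/4}\delta^{-m/4}\ge2^{m/4}.
\]
The distribution $\cP_{T_{i+1}}|_{T_i}$ has density $X/\EE X$ with respect to
$\cP_{T_i}$, where $X$ is as in Lemma~\ref{lem:var}. By that lemma and the
Cauchy--Schwarz inequality, their distance is $O(2^{-m/8})$. Restriction does
not increase distances, so the total distance is $O(m2^{-m/8})$.
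\end{proof}

For even $N$, let $\langle N\rangle$ be the lattice generated by one vector
of norm $N$. We abbreviate $\omega(\langle N\rangle)$ to $\omega_N$, so that
$\omega_N=2\pi(\pi N)^{m/2-1}/\Gamma(m/2)$.

\begin{lemma}\label{lem:min}
\begin{itemize}
\item[\rm (1)] Under $\cG_m$, the probability that $\min(L)>N$ is
$O(\omega_N^{-1}+\eta)$, and the probability that $\min(L)\le m/18$ is
negligible.
\item[\rm (2)] If $N\le m/18$, then some even unimodular lattice of rank $m$
has minimum $N$, and $\cP_{\langle N\rangle}|_0$ is at negligible distance
from $\cG_m$ conditioned on $\min(L)=N$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertion of (1) follows from Lemma~\ref{lem:var} with $T=0$ and
Chebyshev's inequality. Since $2\pi e<18$, the ratio (\ref{eq:mu}) is
negligible when $j\le1$ and $h\le m/18$. Taking $j=0$ and using
Lemma~\ref{lem:mean}, we obtain the second assertion.

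Now draw $(L,\varphi)$ from $\cP_{\langle N\rangle}$, and let $x$ be the
image of the generator. If $y$ is independent of $x$ and has norm at most
$N$, there are at most $m^2$ possibilities for the Gram matrix of $x,y$.
Taking $j=1$, we see that the expected number of such $y$ is negligible.

Let $E$ be the event that $L$ has exactly two nonzero vectors of norm at most
$N$ and that their norm is $N$. We have shown that
$\cP:=\cP_{\langle N\rangle}|_0$ gives $E$ a probability negligibly close to
$1$. The density of $\cP$ with respect to $\cG_m$ is
$r^*(\langle N\rangle,L)/R(\langle N\rangle)$. It equals
$2/R(\langle N\rangle)$ on $E$, and it is at least this on the event
$F\supset E$ that $\min(L)=N$. Hence $\cG_m(E\mid F)\ge\cP(E)$, and $\cP$ and
$\cG_m$ agree after conditioning on $E$. This proves (2).
\end{proof}

%%%%%
\subsection{Sampling by gluing and neighbors}

We sample from $\cP_S$ by gluing $S$ into one even unimodular lattice, and
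then taking random neighbors in the sense of Kneser~\cite{Kneser}. The
equidistribution of $p$-neighbors as $p\to\infty$ is due to
Chenevier~\cite{Chenevier}. We need a spectral gap which is uniform in the
rank and in $S$. It could be deduced from the bounds of Oh~\cite{Oh}; we
include the standard argument behind such bounds.

\begin{proposition}\label{prop:sample}
Let a Gram matrix of an even lattice $S$ of rank $n\le m/8$ be given. In time
polynomial in $m$ and the input length, one can sample a pair $(L,\varphi)$
whose class is distributed as $\cP_S$ up to a negligible distance.
\end{proposition}
\begin{proof}
{\em The initial pair.} We use the four squares device familiar from Zarhin's
trick. Put $D=\det S$ and write $2D-1$ as a sum of four squares, which takes
randomized polynomial time \cite{RS}. Quaternion multiplication gives an
integral $4\times4$ matrix $Q$ with $Q^TQ=(2D-1)I$. It acts on $S^4$ and
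$(S^*)^4$. Define
\[
L_1=\{(x,y)\in(S^*)^4\times(S^*)^4\mid y-Qx\in S^4\}.
\]
This lattice is even, since $x\cdot x+Qx\cdot Qx=2D\,x\cdot x\in2\ZZ$. It
contains $S^8$ with index $D^4$, so it is unimodular. If $(x,0)\in L_1$, then
$(2D-1)x\in S^4$ and $Dx\in S^4$, so $x\in S^4$. Thus the first copy of $S$
is primitive in $L_1$. Let $L_0$ be the orthogonal sum of $L_1$ and
$(m-8n)/8$ copies of $E_8$. We identify $S$ with this first copy.

{\em The walk.} Let $p$ be the least prime greater than $32$ which does not
divide $D$. Given $L\supset S$, put $K=L\cap S^{\perp}$. Choose a uniformly
random isotropic line of $K/pK$, and lift it to $x\in K$ with
$x\cdot x\equiv0\pmod{p^2}$. Replace $L$ by its neighbor
\[
\{y\in L\mid x\cdot y\equiv0\pmod p\}+\ZZ\frac xp .
\]
This is again even unimodular and contains $S$ primitively. After $t$ steps
we have $p^tL_0\subset L\subset p^{-t}L_0$. Using Hermite normal forms, we
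can therefore perform polynomially many steps in polynomial time.

{\em The state space.} Let $V$ be the orthogonal complement of $S$ in
$L_0\otimes\QQ$. Let $G=O(V)$, acting trivially on $S$, and let $U$ be the
stabilizer of $L_0$ in the group $G(\Af)$ of finite adelic points. By Witt's
theorem over $\QQ$, every pair $(L,\varphi)$ is isomorphic to one inside
$L_0\otimes\QQ$ in which $\varphi$ is the inclusion. Over $\ZZ_\ell$, every
isometry between primitive sublattices of an even unimodular lattice extends
to an automorphism \cite[\S4]{Kneser}. Hence $G(\Af)$ is transitive on these
pairs, and their classes are the double cosets
\[
G(\QQ)\backslash G(\Af)/U .
\]
The invariant probability measure on $Y=G(\QQ)\backslash G(\Af)$ gives a
class weight proportional to $1/\#\Aut(L,\varphi)$. So it induces $\cP_S$.

Put $K=L_0\cap S^{\perp}$. Its discriminant group has at most $n$ generators.
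Thus every localization $K_\ell$ has an even unimodular summand of rank at
least $m-2n\ge6$, and so it splits a hyperbolic plane. Reflections in vectors
of this plane show that $U_\ell$ contains an element of determinant $-1$, and
rotations of every unit spinor norm. Every positive rational number is a
spinor norm from $SO(V)$. It follows that $G(\Af)=G(\QQ)\,\Omega\,U$, where
$\Omega$ is the image of $\mathrm{Spin}(V)(\Af)$.

Let $\Omega_p$ be the image of $\mathrm{Spin}(V)(\QQ_p)$, which is not
compact. Strong approximation \cite{Kneser} gives
$\Omega\subset G(\QQ)\,\Omega_p\,U$. Therefore a function on $Y$ which is
invariant under both $U$ and $\Omega_p$ is constant. Let $\mathcal H$ be the
orthogonal complement in $L^2(Y)$ of the $\Omega_p$-invariant functions.
Since $\Omega_p$ is normal in $G(\Af)$, the projection onto $\mathcal H$
commutes with $G(\Af)$. Thus every $U$-invariant function of mean zero lies
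in $\mathcal H$.

{\em The spectral gap.} The lattice $K_p$ is unimodular of rank at least $7$,
and $U_p=O(K_p)$. Write $K_p=H\perp M$, where $H$ is a hyperbolic plane and
$M$ has rank $r\ge5$. Choose a hyperbolic pair $e_1,e_2$ in $M$. Let
$\sigma$ send $e_1$ to $pe_1$ and $e_2$ to $p^{-1}e_2$, and fix their
orthogonal complement. The group $U_p$ is transitive on the isotropic lines
of $K/pK$. Hence the transition operator $P$ of the walk averages over
$U_p\sigma U_p$. It is self-adjoint, because $\sigma^{-1}$ is conjugate to
$\sigma$ under $U_p$. For a $U$-invariant function $\psi$ of mean zero and
norm one, we have $\langle P\psi,\psi\rangle=\langle\sigma\psi,\psi\rangle$.

The Eichler transformations attached to an isotropic basis vector of $H$ form
a subgroup of $\Omega_p$ isomorphic to $M\otimes\QQ_p$, on which
$O(M\otimes\QQ_p)$ acts naturally by conjugation. We identify this subgroup
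with its character group through the inner product. Let $\Pi$ be its
projection-valued spectral measure on $\mathcal H$. By the Howe--Moore
theorem \cite{HM}, a noncompact closed subgroup of $\Omega_p$ fixes no
nonzero vector of $\mathcal H$. Thus $\Pi(\{0\})=0$.

For $i=1,2$, let $Z_i$ be the set of nonzero $\xi\in M\otimes\QQ_p$ whose
primitive multiples in $M$ are orthogonal to $e_i$ modulo $p$. The measure
$\|\Pi(\cdot)\psi\|^2$ is invariant under $O(M)$, which is transitive on the
isotropic lines of $M/pM$. By the count (\ref{eq:gauss}) for $M$, the
proportion of these lines in any hyperplane is at most
\[
\frac{p^{r-2}+p^{r/2}}{p^{r-1}-p^{r/2}-1}\le\frac2p .
\]
Averaging over $O(M)$ gives $\|\Pi(Z_i)\psi\|^2\le2/p$. If a primitive vector
$\xi$ is not in $Z_1$, then its $e_2$-coordinate is a unit. Hence $p\sigma\xi$
is primitive and is a multiple of $e_2$ modulo $p$, so $\sigma\xi\in Z_2$.
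Splitting $\psi$ along $Z_1$ and its complement, we obtain
\[
|\langle\sigma\psi,\psi\rangle|
\le\|\Pi(Z_1)\psi\|+\|\Pi(Z_2)\psi\|\le2\sqrt{2/p}\le\frac12 .
\]

{\em The number of steps.} After $t$ steps, the distance from $\cP_S$ is at
most $2^{-t}\beta^{-1/2}$, where $\beta$ is the $\cP_S$-probability of the
initial class. We have
\[
\beta^{-1}\le\#\Aut(L_0)\cdot R(S)\cdot\sum_L\frac1{\#\Aut(L)},
\]
where the sum is the mass of the genus. The first factor is at most
$3^{m^2}$ by Minkowski's lemma. The second is bounded by
Lemma~\ref{lem:mean}, and the third is $2^{O(m^2\log m)}$ by the mass formula
\cite[Chapter~16]{SPLAG}. Thus $\log\beta^{-1}$ is polynomially bounded, and
polynomially many steps suffice.
\end{proof}

%%%%%
\subsection{Planted vectors}\label{subsec:planted}

We may assume that $\varepsilon<1$. Given $k$, let
\[
m=8\lceil k^{4/\varepsilon}\rceil,
\]
and let $q$ be the least prime greater than $m^5$. Let $(A,b)$ be an instance
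of LWE$_{k,q}$. For $c=1,2,\ldots,m$, we use Kannan's embedding
\cite{Kannan} to define
\[
S_c=\{(u,z)\in\ZZ^{2k}\times\ZZ\mid u-zb\bmod q\ \text{ lies in }A\FF_q^k\},
\]
where the norm of $(u,z)$ is $2|u|^2+2cz^2$ and $|u|$ is the usual length.
This is an even lattice of rank $2k+1$. For large $k$, we have $2k+1\le m/16$
and
\[
\det S_c\le2^{2k+1}mq^{4k}\le2^{m/2}.
\]

\begin{lemma}\label{lem:lwe}
Except with probability $2^{-\Omega(k)}$, the following hold for all $c$.
\begin{itemize}
\item[\rm (1)] If $b$ is uniformly random, then $\min(S_c)\ge2m^4$.
\item[\rm (2)] If $b=As+e$, then $|e|^2<k^3$ and $v=(e,1)$ is a primitive
vector of $S_c$. If moreover $v\cdot v\le m$, then the projection of $S_c$
orthogonal to $v$ has minimum at least $4m^3$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a nonzero integral vector $(u,z)$ with entries of absolute value at most
$m^2$. It lies in $S_c$ with probability at most $q^{-k}$, provided that
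$z=0$ or that $b$ is uniformly random. The number of such vectors is at most
$(3m^2)^{2k+1}$, and $(3m^2)^{2k+1}q^{-k}\le3m^2(9/m)^k$. This proves (1).
In both cases, it also shows that $|u|>m^2$ for all nonzero $(u,0)\in S_c$.

In case (2), the mean of $|e|^2$ is about $k^3/\pi$, and the bound on $|e|^2$
is the Gaussian tail estimate. The lattice $S_c$ is generated by $v$ and its
vectors of the form $(u,0)$. By the Cauchy--Schwarz inequality, the
projection of a nonzero $(u,0)$ has norm at least
\[
2|u|^2\Bigl(1-\frac{2|e|^2}{v\cdot v}\Bigr)
=\frac{4c|u|^2}{v\cdot v}\ge4m^3. \qedhere
\]
\end{proof}

Fix an instance for which the conclusions of Lemma~\ref{lem:lwe} hold. By
Proposition~\ref{prop:hide}, we have the following, up to negligible
distances.
\begin{itemize}
\item[(U)] If $b$ is uniformly random, then $\cP_{S_c}|_0$ is $\cG_m$ for
every $c$.
\item[(E)] If $b=As+e$ and $N$ is even with $m^{\varepsilon}\le N\le m$, then
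$c=N/2-|e|^2$ lies between $1$ and $m$, since $m^{\varepsilon}\ge k^4$. For
this $c$, the distribution $\cP_{S_c}|_{\ZZ v}$ is $\cP_{\langle N\rangle}$.
\end{itemize}

Suppose now that we have an algorithm as in Theorem~\ref{thm:main}~(2). By
Proposition~\ref{prop:sample}, we can estimate its acceptance probability on
$\cG_m$, and on $\cP_{S_c}|_0$ for each $c$. Polynomially many samples give
all these estimates within $m^{-a}/10$, except with negligible probability.
We answer that $b=As+e$ if and only if the estimate for some $c$ differs from
the estimate for $\cG_m$ by more than $m^{-a}/2$.

If $b$ is uniformly random, then the answer is correct by (U). If $b=As+e$,
then it is correct by (E) and Lemma~\ref{lem:min}~(2). This settles case (2)
of the theorem.

%%%%%
\subsection{Shortest vectors}

Suppose that we have an algorithm as in Theorem~\ref{thm:main}~(1). We keep
the notation of the previous subsection, with $\varepsilon=1/2$.

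Let $N^*$ be the least even integer with $\omega_{N^*}\ge m^{a+1}$. The
number $\omega_N$ is negligible for $N\le m/18$ and exponentially large for
$N=m$. Hence $m/18<N^*\le m$, and
\[
\omega_{N^*}\le m^{a+1}\Bigl(\frac{N^*}{N^*-2}\Bigr)^{m/2}=O(m^{a+1}).
\]
By Lemma~\ref{lem:min}~(1), with probability at least $m^{-a}/2$ the
algorithm returns a shortest vector whose norm lies in $(m/18,N^*]$. Shortest
vectors are primitive. So for some even $N$ in this interval, the algorithm
returns a primitive vector of norm $N$ with probability at least
$m^{-a-1}/2$.

Draw $(L,\varphi)$ from $\cP_{\langle N\rangle}$ and run the algorithm on
$L$. By the definition of $\cP_{\langle N\rangle}$ and Lemma~\ref{lem:mean},
it returns the image of the generator with probability at least
\begin{equation}\label{eq:hit}
\frac{m^{-a-1}}{2R(\langle N\rangle)}=\Omega(m^{-2a-2}).
\end{equation}

Given $(A,b)$, we draw $\lceil m^{2a+3}\rceil$ pairs $(L,\varphi)$ from
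$\cP_{S_c}$ for each $c$, and run the algorithm on each $L$. We answer that
$b=As+e$ if and only if some output is a nonzero vector of $\varphi(S_c)$ of
norm at most $m$. If $b$ is uniformly random, no such vector exists, by
Lemma~\ref{lem:lwe}~(1). If $b=As+e$, then by (E) and (\ref{eq:hit}) the
vector $\varphi(v)$ is among the outputs, except with negligible probability.
This completes the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some other genera}\label{sec:other}

The hardness of detecting a planted vector is not special to determinant one.
For each large $m$ divisible by $8$, let $T=T_m$ be an even lattice of rank
at most $m/16$ and determinant at most $2^{m/2}$, with a Gram matrix
computable in time polynomial in $m$. The even lattices $K$ of rank
$m-\operatorname{rank}T$ whose discriminant form is the negative of that of
$T$ form a genus \cite{Nikulin}. Let $\cG_{m,T}$ be its mass distribution.

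For even $N$, let $\cG_{m,T}^N$ be the distribution in which the class of $K$
has probability proportional to
\[
\frac{\#\{x\in K\mid x\cdot x=N,\ x\cdot K=\ZZ\}}{\#\Aut(K)} .
\]
Every lattice drawn from $\cG_{m,T}^N$ has minimum at most $N$.

\begin{proposition}\label{prop:other}
A lattice drawn from $\cG_{m,T}$ has minimum greater than $m/20$, except with
negligible probability. Let $N=N(m)$ be even with
$m^{\varepsilon}\le N\le m$. If a probabilistic polynomial-time algorithm
distinguishes $\cG_{m,T}$ from $\cG_{m,T}^N$ with advantage at least $m^{-a}$
for all large $m$ divisible by $8$, then the conclusion of
Theorem~\ref{thm:main} holds.
\end{proposition}
\begin{proof}
Draw $(L,\varphi)$ from $\cP_T$ and put $K=L\cap\varphi(T)^{\perp}$. The
pairs with a given $K$ are obtained by gluing $T$ and $K$ along an
anti-isometry of the discriminant forms \cite{Nikulin}. Their classes
correspond to the orbits of $\Aut(K)$ on the anti-isometries, and
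$\Aut(L,\varphi)$ is the stabilizer. The number of anti-isometries does not
depend on $K$. Hence the total weight of these classes is proportional to
$1/\#\Aut(K)$, that is, $K$ is distributed as $\cG_{m,T}$.

A vector of norm $h$ in $K$ gives an embedding of $T\perp\langle h\rangle$.
For $h\le m/20$, the ratio (\ref{eq:mu}) is negligible, because
$\nu\ge15m/32-1$ and $32\pi e<300$. The first assertion follows from
Lemma~\ref{lem:mean}.

For $x\in K$, the sublattice $\varphi(T)\perp\ZZ x$ is primitive in $L$ if
and only if $x$ is primitive in $L/\varphi(T)\cong K^*$. This means that
$x\cdot K=\ZZ$. Thus the complement of $\varphi(T)$ under
$\cP_{T\perp\langle N\rangle}$ is distributed as $\cG_{m,T}^N$.

Now repeat the reduction of Subsection~\ref{subsec:planted} with
$T\perp S_c$ in place of $S_c$, giving the algorithm the complement of
$\varphi(T)$. The lattice $T\perp S_c$ has rank at most $m/8$ and determinant
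at most $2^m$. By Lemma~\ref{lem:lwe}, Proposition~\ref{prop:hide} applies to
its sublattice $T$ in case (U), and to $T\perp\ZZ v$ in case (E). The rest of
the argument is unchanged.
\end{proof}

\begin{remark}
Take $T=D_j$ with $4\le j\le11$. The genus is then that of $D_{m-j}$, which
consists of the even sublattices of the odd unimodular lattices of rank
$m-j$. Every large rank occurs in this way.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximately shortest vectors}\label{sec:approx}

Theorem~\ref{thm:main}~(1) concerns exactly shortest vectors. For larger
norms, we give a reduction within the class of unimodular lattices. Let
$B=B(m)$ be a positive integer computable in time polynomial in $m$.

\begin{proposition}\label{prop:approx}
Let $\Lambda$ be any unimodular lattice of rank $n$, even or odd, and put
$m=8n$. Suppose that a probabilistic polynomial-time algorithm solves one of
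the problems below for $\cG_m$, with probability at least $m^{-a}$. Then the
corresponding problem for $\Lambda$ can be solved in probabilistic polynomial
time, with negligible error probability.
\begin{itemize}
\item[\rm (1)] From $m$ independent vectors of norm at most $B$, we obtain
$n$ independent vectors of $\Lambda$ of norm at most $m^4B$.
\item[\rm (2)] From one nonzero vector of norm at most $B$, we obtain a
nonzero vector of $\Lambda$ of norm at most $m^4B^9$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $N=m^4$ in case (1) and $N=m^4B^8$ in case (2). Let $S$ be $\Lambda$ with
its inner product multiplied by $N$. Then $S$ is even, and
\[
\min(S)\ge N\ge m^3N^{1/4}=m^3(\det S)^{2/m}.
\]
Sample $(L,\varphi)$ from $\cP_S$ by Proposition~\ref{prop:sample}. By
Proposition~\ref{prop:hide}, the algorithm succeeds on $L$ with probability
at least $m^{-a}$, up to a negligible error.

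Since $\Lambda$ is unimodular, each $x\in L$ determines a vector
$w(x)\in\Lambda$ by
\[
w(x)\cdot u=x\cdot\varphi(u)\qquad(u\in\Lambda),
\]
where the product on the left is that of $\Lambda$. Taking $u=w(x)$ shows
that $w(x)\cdot w(x)\le N\,x\cdot x$. The linear map $w$ has rank $n$ and
kernel $L\cap\varphi(S)^{\perp}$. In case (1), the images of $m$ independent
vectors therefore include $n$ independent ones.

In case (2), we must show that $w(x)\ne0$. Put $\nu=(m-n-2)/2$. By
Lemma~\ref{lem:mean} and (\ref{eq:mu}), the expected number of nonzero
vectors of norm at most $B$ in the kernel is at most
\[
2B\cdot\frac{2\pi(\pi B)^{\nu}}{\Gamma(\nu+1)N^{n/2}}
\le\frac{4\pi^{\nu+1}}{\Gamma(\nu+1)},
\]
since $N^{n/2}\ge B^{m/2}\ge B^{\nu+1}$. This is negligible. In both cases
success can be checked, and $\lceil m^{a+1}\rceil$ independent trials make
the error probability negligible.
\end{proof}

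The successive minima of a unimodular lattice of rank $m$, measured as norms,
lie between $1$ and $m^2$ \cite{Ban}. Thus, within polynomial factors, the
shortest vector problem and the shortest independent vectors problem for
unimodular lattices are as hard on average as in the worst case.

\begin{remark}
Proposition~\ref{prop:approx} increases the rank by a factor of $8$, and it
starts from unimodular lattices. We have not found a reduction which
preserves the rank, nor one from LWE to the search for polynomially
approximate shortest vectors in $\cG_m$. Our results do not establish the
hardness of the lattice isomorphism problem.
\end{remark}

%%%%%%%%%%%%%%%%%%%  References  %%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
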